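\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Gorenstein ideals and products]{An elementary proof of Huneke's theorem on Gorenstein ideals and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke showed that, in an unramified regular local ring, an ideal of height at least two with Gorenstein quotient has no factorization into two proper ideals. We give a short proof that uses no Euler characteristics and no Tor beyond the first.
\end{abstract}


\maketitle

Eisenbud and Herzog asked whether a nonprincipal ideal of a regular local ring can both factor into two proper ideals and have a Gorenstein quotient. Huneke \cite{Hu} proved that this is impossible when the ring is unramified. The purpose of this note is to give an elementary proof of his theorem.

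Several related results have appeared since. Asgharzadeh \cite[Observation~D]{A} treats products of height two in any regular ring, and Limbu and Vraciu \cite[Theorem~6.3]{LV} show that products of proper ideals are Golod in regular local rings of dimension three. Miyashita \cite{Mi} obtains a graded extension, using Huneke's theorem as an ingredient. For arbitrary height, the only earlier proof we know is the original one.

That proof reduces to a product $JK$ of finite colength, enlarges the factors until they are linked, and finds by duality that $\Tor_0(S/J,S/K)$ and $\Tor_1(S/J,S/K)$ have the same length. It then appeals to the vanishing of the Euler characteristic, and to Lichtenbaum's theorem on partial Euler characteristics \cite{L} (compare \cite{Ho}), to kill all the higher Tors. The last map in a minimal free resolution supplies the contradiction.

We keep from \cite{Hu} the reduction to finite colength and the idea of counting lengths by duality. Everything else is replaced by the proposition below. Its statement is not new, since it follows from the theorems on Euler characteristics just mentioned. The point is that it can be proved directly, by adjoining one variable at a time: the weak inequality over a ring forces the strict inequality over the power series ring. The exact sequence we use for this is classical, and is the one-variable form of Serre's reduction to the diagonal \cite[Chapter~V]{S}. Throughout, $\lambda$ denotes length.

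\begin{prop}\label{length}
Let $V$ be a discrete valuation ring, let $S=V[[x_1,\dots,x_r]]$, and let $M$ and $N$ be nonzero $S$-modules of finite length. Then
$$
\lambda(\Tor_1^S(M,N))\geq \lambda(M\otimes_SN),
$$
and the inequality is strict if $r\geq 1$.
\end{prop}

\begin{proof}
We use induction on $r$, together with the fact that the kernel and cokernel of an endomorphism of a finite length module have equal length. If $r=0$, then $M$ has a free resolution $0\to V^a\to V^a\to M\to 0$. The two modules in question are therefore the kernel and cokernel of an endomorphism of $N^a$, and equality holds.

Let $r\geq1$, and write $S=T[[x]]$ with $T=V[[x_1,\dots,x_{r-1}]]$. Since $S$ and $T$ have the same residue field, an $S$-module of finite length has the same length over $T$. Let $\theta\colon M\to M$ be multiplication by $x$, and choose $e$ with $\theta^e=0$. Regard $M[[x]]=S\otimes_TM$ as an $S$-module through the first factor, let $\theta$ act on it coefficientwise, and set $t=x-\theta$. The sequence of $S$-modules
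\begin{equation}\label{diag}
0\longrightarrow M[[x]]\overset{t}{\longrightarrow} M[[x]]\overset{\pi}{\longrightarrow} M\longrightarrow 0,
\qquad \pi(s\otimes m)=sm,
\end{equation}
is exact. Indeed, $\pi$ is onto and $\pi t=0$. As $t$ divides $x^e-\theta^e=x^e$, it is injective and its image contains $x^eM[[x]]$. Modulo that image, a series $f=\sum m_ix^i$ is thus congruent to the constant $\sum_{i<e}\theta^i(m_i)=\pi(f)$, which gives exactness in the middle.

Because $S$ is flat over $T$, we have
$$
H_i:=\Tor_i^S(S\otimes_TM,N)\cong\Tor_i^T(M,N).
$$
These modules have finite length, and $H_0\cong M\otimes_TN$ is nonzero since $T$ is local. The induction hypothesis now shows that $H_1\neq0$. Tensoring \eqref{diag} with $N$ gives the exact sequence
$$
H_1\overset{t}{\longrightarrow}H_1\longrightarrow\Tor_1^S(M,N)\longrightarrow
H_0\overset{t}{\longrightarrow}H_0\longrightarrow M\otimes_SN\longrightarrow0.
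$$
The kernel and cokernel of $t$ on $H_0$ have equal length, so
$$
\lambda(\Tor_1^S(M,N))=\lambda(M\otimes_SN)+\lambda(H_1/tH_1).
$$
Finally, $x$ and $\theta$ induce commuting nilpotent endomorphisms of $H_1$, because a power of $x$ kills $N$ and $\theta^e=0$. Hence $t$ is nilpotent on the nonzero module $H_1$, and $H_1/tH_1\neq0$.
\end{proof}

Let $(S,\m)$ be a regular local ring whose residue field has characteristic $p\geq0$. Recall that $S$ is \emph{unramified} if either $p=0$ in $S$ (that is, $S$ contains a field) or $p\notin\m^2$. By Cohen's structure theorem \cite[Theorem~29.7]{Ma}, a complete unramified regular local ring is a formal power series ring over a field or over a discrete valuation ring. We can now prove Huneke's theorem.

\begin{thm}\label{main}
Suppose that $(S,\m)$ is an unramified regular local ring, and that $I=JK$ is a product of two proper ideals of $S$. If $I$ has height at least two, then $S/I$ is not Gorenstein.
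\end{thm}

\begin{proof}
Suppose there is a counterexample, and take one with $\dim S$ as small as possible. Put $R=S/I$, and let $p\geq0$ be the residue characteristic.

We claim that $R$ is Artinian. If it is not, then $\m$ is not an associated prime of $R$, since $R$ is Cohen--Macaulay. Also $\m\neq\m^2+pS$, since $\dim S\geq2$. Prime avoidance, which allows one of the ideals to be nonprime, provides a nonzerodivisor $y$ on $R$ with $y\in\m$ and $y\notin\m^2+pS$. The ring $S'=S/yS$ is regular. It is unramified as well: either $p=0$ in $S$, or $p$ and $y$ are linearly independent in $\m/\m^2$. The ideal $IS'$ is the product of the proper ideals $JS'$ and $KS'$, and its quotient $R/yR$ is Gorenstein. Its height equals that of $I$, because $\dim S$ and $\dim R$ have each dropped by one. This is a smaller counterexample, and the claim follows.

Completing $S$ now leaves $R$ unchanged and preserves the hypotheses. By Cohen's theorem we may therefore assume that $S=V[[x_1,\dots,x_r]]$, where $V$ is a discrete valuation ring and $r=\dim S-1\geq1$. (If $S$ contains a field, take $V$ to be the power series ring in one of the variables.) Tensor $0\to J\to S\to S/J\to0$ with $S/K$ to get the exact sequence
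$$
0\to\Tor_1^S(S/J,S/K)\to J/JK\to S/K\to S/J\otimes_SS/K\to0.
$$
The modules $S/J$ and $S/K$ are nonzero and have finite length, so Proposition~\ref{length} yields
\begin{equation}\label{strict}
\lambda(J/JK)>\lambda(S/K).
\end{equation}

On the other hand, $J/JK$ is an ideal of $R$ killed by $K$, so it lies in $(0:_RK)\cong\Hom_R(S/K,R)$. Over the Artinian Gorenstein ring $R$, the functor $\Hom_R(-,R)$ preserves length. Thus $\lambda(J/JK)\leq\lambda(S/K)$, contradicting \eqref{strict}.
\end{proof}

Like the argument in \cite{Hu}, ours does not settle the ramified case. However, the reduction to an Artinian quotient and the last paragraph of the proof work in every regular local ring. To remove the hypothesis on ramification, it would therefore be enough to answer the following affirmatively.

\medskip

Question: \emph{Does \eqref{strict} hold for all $\m$-primary ideals $J$ and $K$ in every regular local ring $(S,\m)$ of dimension at least two?}

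\medskip

The restriction on the dimension is needed, since $J/JK\cong S/K$ in a discrete valuation ring. For $K=\m$, the inequality says that $J$ needs more than one generator, which is true by the principal ideal theorem.

\end{document}
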